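\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{topsep=0.5ex,itemsep=0.1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ONSUB}{\text{-ONSUB}}
\newcommand{\SUB}{\text{-SUB}}

\title{Goods, Chores and Parity:\\ Leximin Allocations for Every Set of Marginal Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every finite set $A$ of rationals, the complexity of computing a leximin allocation of indivisible items under order-neutral submodular valuations with marginal values in $A$. Cousins, Viswanathan and Zick gave an efficient algorithm for $A=\{-1,0,c\}$. We give efficient algorithms, in the same value oracle model, for $\{2,c\}$ and $\{-2,-1\}$. For $\{-2,0,c\}$ with odd $c$, and for $\{-2,-1,0,1\}$, we show that the problem is equivalent to matroid matching and solve it efficiently for linearly represented valuations, which include the additive ones. Every set not contained in a multiple of one of these is NP-hard, already for additive valuations. Our algorithms optimize every objective that respects Lorenz dominance. In particular, Nash and egalitarian welfare can be maximized efficiently under $\{2,c\}$-submodular valuations, which answers two open questions. The main tool is a polynomial time algorithm for packing independent sets of even size in arbitrary matroids.
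\end{abstract}

\section{Introduction}
Suppose that indivisible items, some desirable and some not, must all be handed out to a group of agents. A \emph{leximin} allocation makes the lowest utility as high as possible, then the second lowest, and so on. Such allocations are hard to compute in general, so it is natural to restrict the marginal values of the items to a small set $A$.

Cousins, Viswanathan and Zick \cite{CVZ} compute leximin allocations in polynomial time when $A=\{-1,0,c\}$ for a positive integer $c$ and the valuations are \emph{order-neutral} submodular. They prove NP-hardness for $\{-p,q\}$ with coprime $p\ge3$ and $q$, and ask what happens in between. In this work we find the exact range of value sets to which their theorem extends.

\subsection{Our Results}
Throughout, $c$ is an integer. A finite nonempty set $A\subset\mathbb Q$ has
\begin{itemize}
\item \emph{type I} if it is contained in a positive multiple of $\{-1,0,c\}$ with $c\ge1$, of $\{2,c\}$ with $c\ge3$, or of $\{-2,-1\}$;
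\item \emph{type II} if it does not have type I, but is contained in a positive multiple of $\{-2,0,c\}$ with $c\ge1$ or of $\{-2,-1,0,1\}$;
\item \emph{type III} otherwise.
\end{itemize}
We write $A\ONSUB$ for the order-neutral submodular valuations with marginal values in $A$. Such a valuation is \emph{represented} if its underlying matroids are given by a matrix (Definition~\ref{def:rep}). Additive valuations are represented.

\begin{theorem}\label{thm:main}
Consider the problem of computing a leximin allocation under $A\ONSUB$ valuations.
\begin{enumerate}[(a)]
\item If $A$ has type I, it is solvable in polynomial time with value oracles.
\item If $A$ has type II, it is solvable in polynomial time for represented valuations. With value oracles it is polynomially equivalent to matroid matching, and so requires exponentially many queries in the number of agents.
\item If $A$ has type III, it is NP-hard for additive valuations.
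\end{enumerate}
\end{theorem}

The lower bounds also apply to maximizing the minimum utility. The algorithms allow $c$ to be part of the input, in binary, and they compute more than a leximin allocation.

\begin{theorem}\label{thm:list}
In the polynomial cases of Theorem~\ref{thm:main}, given $m$ items, we can efficiently compute a list of at most $m+1$ allocations such that every allocation is Lorenz dominated by one on the list. For $A\subseteq\{-2,0,c\}$ with $c\ge1$, the list has one member.
\end{theorem}

For odd $c$, this gives the first efficient algorithms for maximum Nash welfare and maximum egalitarian welfare under $\{2,c\}$-submodular valuations. These questions are left open in \cite{FVZ} and \cite{VNER} respectively. Our solution rests on the following result, which needs no representation although it generalizes maximum matching in graphs.

\begin{theorem}\label{thm:even}
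Given matroids $M_1,\dots,M_n$ on a common ground set by independence oracles, we can find in polynomial time disjoint sets $S_1,\dots,S_n$ of maximum total size such that each $S_i$ is independent in $M_i$ and has even size.
\end{theorem}

\subsection{Our Techniques}
\noindent\textbf{Decomposition:} In every tractable case we reduce the problem, up to sign, to utility vectors $cx-2d$. Here $x$ ranges over an M-convex set, and $d$ distributes a fixed number of items of the lowest value (Proposition~\ref{prop:profiles}). A simple transfer lemma replaces the weighted exchange graphs of \cite{CVZ}.

\noindent\textbf{Balancing:} Each such family of vectors has a Lorenz dominating member (Theorem~\ref{thm:balance}). To find it, it suffices to solve a \emph{parity problem}: choose $x$ above a given lower bound with as few coordinates of the wrong parity as possible.

\noindent\textbf{Merging:} In general we solve the parity problem by matroid matching. For $\{2,c\}$ and $\{-2,-1\}$ it reduces to Theorem~\ref{thm:even}. We prove that theorem by an alternating search which, instead of shrinking a blossom, replaces two matroids by their union.

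\subsection{Related Work}
Leximin allocations for $\{1,c\}$-submodular valuations are computed in \cite{CVZbi}. Fitzsimmons, Viswanathan and Zick \cite{FVZ} show that the order-neutrality required in \cite{CVZ} is automatic when $c\ge2$, and that $\{-1,0,1\}$-submodular valuations are NP-hard without it. They also prove hardness for many sets of three values. Their summary lists all sets of three values of mixed signs as NP-hard for additive valuations, apart from $\{-1,0,c\}$ and $\{-2,0,c\}$. By Theorem~\ref{thm:main}(b), $\{-2,-1,1\}$ is a further exception unless $\mathrm P=\mathrm{NP}$. We therefore give a full proof of Theorem~\ref{thm:main}(c), although its cases are essentially known \cite{LST,CVZ,FVZ,VNER}.

The closest work is that of Vu, Nguyen, Elbassioni and Rothe \cite{VNER}. They maximize the minimum utility for \emph{additive} $\{2,c\}$ and $\{-2,0,c\}$ valuations using weighted matching. They also prove NP-hardness and an exponential query bound for $\{-2,0,c\}$-submodular valuations with odd $c$, so that case of our lower bound is due to them. Lenstra, Shmoys and Tardos \cite{LST} maximize the minimum utility for additive $\{-2,-1\}$ valuations. Akrami et al.\ \cite{Akrami} maximize Nash welfare for additive $\{2,c\}$ valuations, and Mehlhorn \cite{Mehlhorn} simplifies their proof. From these two papers comes the idea of balancing the valuable items, adding the others greedily, and then repairing parities. Our algorithms go beyond these results in both the objective and the class of valuations.

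The balanced vector of Section~\ref{sec:balance} is the decreasingly minimal element studied by Frank and Murota \cite{FM}. The proof of Theorem~\ref{thm:even} borrows the alternating search of Edmonds \cite{Edmonds}, and the idea of storing many solutions of equal size from Lov\'asz \cite{Lovasz}. Lov\'asz's algorithm needs a linear representation, and the blossom algorithm for even delta-matroids of Kazda, Kolmogorov and Rol\'inek \cite{KKR} needs explicit lists of feasible sets. Neither applies to matroids given by oracles.

\section{Preliminaries}
Let $N=\{1,\dots,n\}$ be the agents and $O$ a set of $m$ items. An \emph{allocation} $X=(X_i)_{i\in N}$ is a partition of $O$, and its utility vector is $(v_i(X_i))_{i\in N}$. We write $S+o$ and $S-o$ for adding and removing an item. For vectors, $x(N)=\sum_ix_i$, the $i$-th unit vector is $\one_i$, and inequalities and minima are coordinatewise. Finally, $t^+=\max\{t,0\}$.

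\subsection{Valuation Functions}
A valuation $v$ with $v(\emptyset)=0$ is $A\SUB$ if it is submodular and all marginal values $v(S+o)-v(S)$, $o\notin S$, lie in $A$. It is $A\ONSUB$ if, moreover, the multiset of marginal values obtained by inserting the items of a bundle one at a time does not depend on the order.

For an $A\ONSUB$ valuation $v_i$, let $\beta_i^\tau(S)$ count the members of this multiset that are at least $\tau$. By \cite[Section 3]{CVZ}, $\beta^\tau_i$ is the rank function of a matroid $M_i^\tau$ and can be evaluated with $O(m)$ value queries. Write $\cl_i^\tau$ for its closure and $\eta_i^\tau(S)=|S|-\beta_i^\tau(S)$ for its nullity, which is nondecreasing in $S$. An item $o\notin S$ lies outside $\cl_i^\tau(S)$ exactly when its marginal value is at least $\tau$. Hence
\begin{equation}\label{eq:quot}
\cl_i^\sigma(S)\subseteq\cl_i^\tau(S)\qquad\text{whenever }\sigma\le\tau,
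\end{equation}
that is, $M_i^\tau$ is a \emph{quotient} of $M_i^\sigma$.

\begin{definition}\label{def:rep}
Fix a field, either finite or $\mathbb Q$. An $A\ONSUB$ valuation $v_i$ is \emph{represented} if it is given by a matrix over this field, with columns indexed by $O$ and rows labelled by elements of $A$, such that for every $\tau>\min A$ the rows with label at least $\tau$ represent $M_i^\tau$.
\end{definition}
An additive valuation is represented by the identity matrix with row $o$ labelled $v_i(\{o\})$. Vandermonde blocks over $\mathbb Q$ represent caps on the number of useful items of each kind.

\subsection{Fairness Objectives}
An allocation is \emph{leximin} if its utility vector, sorted in ascending order, is lexicographically maximal. A vector $u$ \emph{Lorenz dominates} $u'$ if, for every $k$, the sum of the $k$ smallest entries of $u$ is at least that of $u'$. In this case $u$ is at least as good as $u'$ in the leximin order. Among vectors with the same sum, negation preserves Lorenz dominance. For $\theta\in\Z$ put
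\[
\Gamma_\theta(u)=\sum_{i\in N}(\theta-u_i)^+ .
\]
The $k$ smallest entries of $u\in\Z^N$ sum to $\max_{\theta\in\Z}(k\theta-\Gamma_\theta(u))$. So if $\Gamma_\theta(u)\le\Gamma_\theta(u')$ for all $\theta$, then $u$ Lorenz dominates $u'$.

\subsection{Matroids and M-convex Sets}
Given matroids $M_i$ on $O$, a \emph{packing} is a tuple of disjoint sets $S_i$, each independent in $M_i$. Its \emph{size vector} is $(|S_i|)_{i\in N}$. We use freely that maximum packings, independence in a union of matroids, and matroid intersection are computable in polynomial time with oracles \cite[Chapters 41 and 42]{Schrijver}.

In the \emph{matroid matching} problem we are given a graph and a matroid on its vertices, and we seek a matching whose vertex set is a basis. By taking parallel copies of vertices, one may assume that the graph consists of disjoint pairs. The problem is solvable in polynomial time for a matroid given by a matrix \cite{Lovasz}. With an independence oracle, it requires exponentially many queries in the number of pairs \cite{JK,Lovasz}. See also \cite[Chapter 43]{Schrijver}.

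A nonempty finite set $B\subseteq\Z^N$ is \emph{M-convex} if, whenever $x,y\in B$ and $x_i>y_i$, there is $j$ with $x_j<y_j$ such that $x-\one_i+\one_j$ and $y+\one_i-\one_j$ both lie in $B$. All its members have the same sum. If the ground set of a matroid is partitioned into classes, then the vectors recording how many elements a basis has in each class form an M-convex set \cite{Murota}.

\section{Understanding the Tractable Value Sets}\label{sec:understanding}
A \emph{$\tau$-packing} is a packing for the matroids $M_i^\tau$. Let $\cP^\tau_s$ be the set of size vectors of $\tau$-packings of total size $s$. Let $\rho^\tau$ be the largest possible total size, and put $\cP^\tau=\cP^\tau_{\rho^\tau}$.

\begin{lemma}\label{lem:pull}
Given an allocation $X$ and a $\tau$-packing $J$, we can efficiently compute an allocation $X'$ such that $J_i\subseteq\cl_i^\tau(X'_i)$ and $\eta_i^\sigma(X'_i)\le\eta_i^\sigma(X_i)$ for all $i\in N$ and $\sigma\le\tau$.
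\end{lemma}
\begin{proof}
While some $o\in J_i$ lies outside the $\tau$-closure of the bundle of $i$, move $o$ to $i$. By \eqref{eq:quot}, the $\sigma$-nullity of the receiver does not change. That of the donor does not increase. Since the sets $J_i$ are disjoint, each item moves at most once.
\end{proof}

If $X$ extends a maximum $\tau$-packing, the lemma gives $\sum_i\beta_i^\tau(X'_i)=\rho^\tau$. So the size vector of every $\tau$-packing is at most some member of $\cP^\tau$. In particular, this holds for $(\beta_i^\tau(Y_i))_{i\in N}$ for any allocation $Y$.

\subsection{Presentations}
A \emph{presentation} consists of a matroid $\cN$, a partition of its ground set into classes $E_i$ ($i\in N$) and further classes $T_h$, integers $b_h$, and a vector $z\in\Z^N$. It presents the set
\[
B=\bigl\{(z_i+|W\cap E_i|)_{i\in N}\;:\; W\text{ is a basis of }\cN\text{ and }|W\cap T_h|=b_h\text{ for all }h\bigr\}.
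\]
Fixing coordinates preserves the exchange property, so $B$ is M-convex if it is nonempty. By intersecting $\cN$ with a partition matroid we can find a member of $B$, test membership, and find a basis $W$ witnessing membership. The dual matroid gives a presentation of $-B$, and a direct sum gives one of a Minkowski sum $B+B'$. We call a presentation \emph{linear} if $\cN$ is given by a matrix. Both operations preserve linearity.

\begin{lemma}\label{lem:present}
For each $i\in N$, let $M_i$ be a matroid on $F_i\subseteq O$ and let $M_i'$ be a quotient of $M_i$. Call a set \emph{admissible} for $i$ if it is independent in $M_i$ and spanning in $M_i'$. For $0\le s\le m$, we can construct a presentation of the size vectors of disjoint admissible sets of total size $s$. It is linear if each $M_i$ is given by a matrix and $M_i'$ by a subset of its rows.
\end{lemma}
\begin{proof}
There is a matroid $\hat M_i$ on $F_i\cup E_i$, with $E_i$ a set of new elements, such that $\hat M_i\setminus E_i=M_i$ and $\hat M_i/E_i=M_i'$ (see \cite[Section 7.3]{Oxley}). Explicitly, if $r$ and $r'$ are the two rank functions, take $|E_i|=r(F_i)-r'(F_i)$ and give $S\cup Y$, with $S\subseteq F_i$ and $Y\subseteq E_i$, the rank $\min\{r(S)+|Y|,\,r'(S)+|E_i|\}$. In the linear case, instead append one unit column for each row not used by $M_i'$. A set $S\subseteq F_i$ is admissible exactly when $S\cup Y$ is a basis of $\hat M_i$ for some $Y\subseteq E_i$, and then $|Y|=\rk\hat M_i-|S|$.

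Let $\cN$ be the direct sum of the $\hat M_i$ and of $m-s$ uniform matroids of rank one, each on a copy of $O$. Let $T_o$ consist of all copies of item $o$, and put $b_o=1$ and $z_i=-\rk\hat M_i$. The rank-one summands take $m-s$ distinct items, and the agents take the others. So this presents the negative of the required set, and we dualize.
\end{proof}
Taking $M_i'$ of rank zero gives a presentation of $\cP_s^\tau$.

\subsection{From Allocations to Profiles}
For an M-convex set $B$ and integers $c\ge1$ and $D\ge0$, define
\[
\cU(B,c,D)=\{cx-2d\;:\;x\in B,\ d\in\Z_{\ge0}^N,\ d(N)=D\}.
\]

\begin{prop}\label{prop:profiles}
Let $A$ be $\{2,c\}$ with $c\ge3$, or $\{-2,0,c\}$ with $c\ge1$, or $\{-2,-1,0,1\}$, in which case put $c=1$. Given $A\ONSUB$ valuations, we can efficiently construct at most $m+1$ sets of the form $\pm\cU(B,c,D)$, with $D\le m$ and $B\subseteq[-m,m]^N$ given by a presentation, such that:
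\begin{enumerate}[(a)]
\item the utility vector of every allocation is at most some member of one of the sets;
\item given a member of one of the sets, with its $x$ and $d$, we can efficiently compute an allocation whose utility vector is at least that member.
\end{enumerate}
For represented valuations the presentations are linear. For $\{-2,0,c\}$ there is a single set.
\end{prop}
\begin{proof}
\textbf{Case 1:} $A=\{2,c\}$. For $0\le s\le\rho^c$ take the set $-\cU(-\cP_s^c,c,m-s)$. It consists of the vectors $ck+2d$ with $k\in\cP_s^c$ and $d(N)=m-s$. For (a), put $k_i=\beta_i^c(X_i)$ and $d_i=\eta_i^c(X_i)$. For (b), take a $c$-packing with size vector $k$ and give agent $i$ any $d_i$ of the remaining items.

\smallskip\noindent\textbf{Case 2:} $A=\{-2,0,c\}$. Here $v_i=c\beta_i^c-2\eta_i^0$. Take the set $\cU(\cP^c,c,m-\rho^0)$. For (a), note that $(\beta_i^c(X_i))_i$ is at most a member of $\cP^c$, and that $\sum_i\eta_i^0(X_i)\ge m-\rho^0$. For (b), take a maximum $0$-packing and give agent $i$ any $d_i$ of the remaining items, so that $\eta_i^0\le d_i$. Then apply Lemma~\ref{lem:pull} with a $c$-packing of size vector $x$.

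\smallskip\noindent\textbf{Case 3:} $A=\{-2,-1,0,1\}$. Here $v_i=\beta_i^1-\eta_i^0-\eta_i^{-1}$. Fix a maximum $0$-packing $I$ and put $F_i=\cl_i^0(I_i)$. Call $S\subseteq F_i$ admissible for $i$ if it is independent in $M_i^{-1}$ and spans $F_i$ in $M_i^0$. Let $\mathcal Y_s$ be the set of vectors $(|S_i|-|I_i|)_i$ for disjoint admissible sets of total size $s$. It has a presentation by Lemma~\ref{lem:present}. For every $s$ with $\mathcal Y_s\neq\emptyset$, take the set $\cU(\cP^1-\mathcal Y_s,1,m-s)$. Its members are the vectors $k-y-2d$ with $k\in\cP^1$, $y\in\mathcal Y_s$ and $d(N)=m-s$.

For (a), let $X$ be an allocation and choose $k\in\cP^1$ with $k_i\ge\beta_i^1(X_i)$ for all $i$. Apply Lemma~\ref{lem:pull} to $X$ and $I$ to get $X'$. Since $I$ is maximum, $\beta_i^0(X'_i)=|I_i|$, and hence $\cl_i^0(X'_i)=F_i$. Let $S_i$ be a basis of $X'_i$ in $M_i^{-1}$. By \eqref{eq:quot} it is admissible. With $y_i=|S_i|-|I_i|$ and $d_i=|X'_i\setminus S_i|$, we have
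\[
\eta_i^0(X_i)\ge\eta_i^0(X'_i)=y_i+d_i,\qquad \eta_i^{-1}(X_i)\ge\eta_i^{-1}(X'_i)=d_i .
\]
Therefore $v_i(X_i)\le k_i-y_i-2d_i$.

For (b), a basis witnessing $x\in\cP^1-\mathcal Y_s$ provides $k$ and $y$ with $x=k-y$, a $1$-packing $J$ of size vector $k$, and admissible sets $S_i$ for $y$. Give agent $i$ the set $S_i$ and any $d_i$ of the remaining items. Then $\eta_i^0\le y_i+d_i$ and $\eta_i^{-1}\le d_i$. Now apply Lemma~\ref{lem:pull} with $J$.
\end{proof}

\section{Balancing Profiles}\label{sec:balance}
\begin{definition}[Parity problem for $B$]
Given $\theta\in\Z$ and $\ell\in\Z^N$ such that some $x\in B$ satisfies $x\ge\ell$, find such an $x$ with the fewest coordinates $x_i\not\equiv\theta\pmod2$.
\end{definition}

\begin{theorem}\label{thm:balance}
Let $B\subseteq[-m,m]^N$ be a nonempty set given by a presentation, and let $c\ge1$ and $0\le D\le m$. Then $\cU=\cU(B,c,D)$ has a member that Lorenz dominates all others. We can find it, with its $x$ and $d$, in polynomial time using calls to the parity problem for $B$. No calls are needed if $c$ is even.
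\end{theorem}

We first find $x^*\in B$ such that $x^*-\one_i+\one_j\notin B$ whenever $x_i^*\ge x_j^*+2$. Local search does this in polynomial time, because each such exchange decreases $\sum_ix_i^2$.

\begin{lemma}\label{lem:star}
Let $g:\Z\to\mathbb R$, $\delta(k)=g(k)-g(k+1)$, and $\kappa\in\Z\cup\{\infty\}$. Suppose that $\delta(k)\ge\delta(k')$ whenever $k\le k'$ and $k<\kappa$. Then some minimizer of $\sum_ig(x_i)$ over $B$ satisfies $x\ge\min\{x^*,\kappa\}$. In particular, $x^*$ is a minimizer if $g$ is convex.
\end{lemma}
\begin{proof}
Take a minimizer $x$ closest to $x^*$ in the $\ell_1$ norm, and suppose that $x_i<\min\{x_i^*,\kappa\}$. There is $j$ with $x_j>x_j^*$ such that $x^*-\one_i+\one_j$ and $x+\one_i-\one_j$ lie in $B$. The choice of $x^*$ gives $x_i\le x_i^*-1\le x_j^*\le x_j-1$. So passing to $x+\one_i-\one_j$ changes the objective by $\delta(x_j-1)-\delta(x_i)\le0$ and moves closer to $x^*$, a contradiction. For convex $g$, take $\kappa=\infty$ and use $x(N)=x^*(N)$.
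\end{proof}

All members of $\cU$ have the same sum $U$. For $x\in B$, let $u(x)\in\cU$ be obtained from $cx$ by subtracting $2$ from a currently largest entry, $D$ times. For $\theta\in\Z$ define
\[
L_\theta(x)=\sum_i(\theta-cx_i)^+,\qquad
C_\theta(x)=\sum_i\Bigl\lfloor\frac{(cx_i-\theta)^+}{2}\Bigr\rfloor,\qquad
G_\theta(x)=\sum_ig_\theta(x_i),
\]
where $g_\theta(k)=\theta-ck$ if $ck<\theta$, and $g_\theta(k)=(ck-\theta)\bmod2$ otherwise. Checking each coordinate and using $c\,x(N)=U+2D$ gives
\begin{equation}\label{eq:id}
L_\theta(x)+D-C_\theta(x)=\tfrac12\bigl(G_\theta(x)+n\theta-U\bigr).
\end{equation}

\begin{lemma}\label{lem:greedy}
Every $u=cx-2d\in\cU$ satisfies
\[
\Gamma_\theta(u)\ge\max\bigl\{L_\theta(x),\ \tfrac12(G_\theta(x)+n\theta-U),\ n\theta-U\bigr\}.
\]
For $u=u(x)$, the value $\Gamma_\theta(u)$ equals the first term if $D\le C_\theta(x)$, the second if $C_\theta(x)\le D\le C_{\theta-1}(x)$, and the third if $C_{\theta-1}(x)\le D$.
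\end{lemma}
\begin{proof}
The first and third bounds are immediate. Entry $i$ can absorb $\lfloor(cx_i-\theta)^+/2\rfloor$ subtractions without increasing $\Gamma_\theta$, and each further subtraction increases it by at least one. With \eqref{eq:id}, this is the second bound.

The greedy procedure makes its first $C_\theta(x)$ subtractions from entries at least $\theta+2$, leaving $\Gamma_\theta$ unchanged. It makes the next $C_{\theta-1}(x)-C_\theta(x)$ from entries equal to $\theta+1$, each increasing $\Gamma_\theta$ by exactly one. After that, all entries are at most $\theta$.
\end{proof}

Let $Q_\theta=\{x\in B:x\ge\min\{x^*,\lceil\theta/c\rceil\}\}$. These sets contain $x^*$ and shrink as $\theta$ grows.

\begin{lemma}\label{lem:level}
Every $x\in Q_\theta$ minimizes $L_\theta$ over $B$. On $Q_\theta$, the function $G_\theta(x)$ is a constant plus the number of $i$ for which $cx_i-\theta$ is odd. If $x^\theta$ minimizes this number over $Q_\theta$, then $u(x^\theta)$ minimizes $\Gamma_\theta$ over $\cU$.
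\end{lemma}
\begin{proof}
Put $\kappa=\lceil\theta/c\rceil$. By Lemma~\ref{lem:star}, $x^*$ minimizes both $L_\theta$ and $\sum_i(\kappa-x_i)^+$. The latter forces $\min\{x,\kappa\}=\min\{x^*,\kappa\}$ for all $x\in Q_\theta$. This gives the first two claims.

Next consider $\delta(k)=g_\theta(k)-g_\theta(k+1)$. We have $\delta(k)=c$ for $k\le\kappa-2$, and $|\delta(k)|\le c\bmod2$ for $k\ge\kappa$. The remaining value $\delta(\kappa-1)$ lies in $[0,c]$ and has the parity of $c$, so it is at least $c\bmod2$. Thus Lemma~\ref{lem:star} applies to $g_\theta$, and $x^\theta$ minimizes $G_\theta$ over all of $B$. It therefore minimizes all three lower bounds in Lemma~\ref{lem:greedy}, and $u(x^\theta)$ attains one of them.
\end{proof}

For odd $c$, finding $x^\theta$ is a parity problem for $B$. For even $c$ we may take $x^\theta=x^*$.

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
We find $x$ such that $u(x)$ minimizes every $\Gamma_\theta$. If $D=0$, then $x^*$ does so by Lemma~\ref{lem:star}. Let $D>0$. The inequality $C_\theta(x^\theta)\ge D$ holds for $\theta=-cm-2D$ and fails for $\theta=cm$. Binary search thus finds $t$ with
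\[
C_t(x^t)\ge D>C_{t+1}(x^{t+1}).
\]
Lemmas~\ref{lem:greedy} and~\ref{lem:level} give two facts.
\begin{enumerate}[(i)]
\item If $x\in Q_t$ and $C_t(x)\ge D$, then $u(x)$ minimizes $\Gamma_\theta$ for all $\theta\le t$.
\item If $C_{t'}(x)\le D$, then $u(x)$ minimizes $\Gamma_\theta$ for all $\theta\ge t'+1$.
\end{enumerate}

\noindent\textbf{Case 1:} $C_t(x^{t+1})\ge D$. Take $x=x^{t+1}\in Q_t$. Fact (i) covers $\theta\le t$, Lemma~\ref{lem:level} covers $\theta=t+1$, and (ii) covers $\theta\ge t+2$.

\smallskip\noindent\textbf{Case 2:} $C_t(x^{t+1})<D$. Walk from $x^t$ to $x^{t+1}$ in $B$ by unit exchanges, each reducing the distance to $x^{t+1}$ by two. The walk has polynomial length and stays in the box spanned by its endpoints, hence in $Q_t$. There $L_t$ is constant and $G_t$ changes by at most two per step. By \eqref{eq:id}, $C_t$ changes by at most one per step. So the walk meets some $x$ with $C_t(x)=D$, and (i) and (ii) together cover every $\theta$.
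\end{proof}

\section{Packing Independent Sets of Even Size}\label{sec:even}
We now prove Theorem~\ref{thm:even}. In this section $M_1,\dots,M_n$ are arbitrary matroids on $O$, with closures $\cl_i$. A packing is \emph{even} if all its sets have even size. The \emph{defects} of a packing are its uncovered items and the agents whose sets have odd size. Their number always has the parity of $m$. Removing one item from each odd set gives an even packing with the same number of defects.

Fix an even packing $S$ with $h$ defects, and call a packing with fewer than $h$ defects an \emph{improvement}. It suffices to find an improvement or to conclude that there is none.

\subsection{Moving Defects}
\begin{lemma}\label{lem:move}
Let $X$ and $Y$ be packings, and let $e$ be a defect of $X$ but not of $Y$. We can efficiently modify $X$ so that $\sum_i|X_i\triangle Y_i|$ decreases, $e$ stops being a defect, and exactly one other item or agent $e'$ changes its defect status. The closure $\cl_i(X_i)$ is unchanged for every agent $i\notin\{e,e'\}$.
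\end{lemma}
\begin{proof}
Suppose that $e$ is an item, say $e\in Y_i$. If $X_i+e$ is independent, add $e$ to $X_i$; then $e'=i$. Otherwise the circuit in $X_i+e$ contains an item $e'\notin Y_i$. Replace $e'$ by $e$, which preserves the closure.

Suppose that $e$ is an agent, so that $|X_e|\neq|Y_e|$. If $|X_e|>|Y_e|$, remove an item $e'\in X_e\setminus Y_e$ from $X_e$. Otherwise there is $o\in Y_e\setminus X_e$ with $X_e+o$ independent, and we give $o$ to $e$. Then $e'$ is the previous holder of $o$, or $o$ itself if it was uncovered.
\end{proof}

A \emph{link} between agents $i$ and $j$ consists of an item $o$ and two packings $X,X'$ with $h$ defects each, such that $|X_i|$ is odd, $|X_j|$ is even, $o\in X_j\setminus\cl_i(X_i)$, and $X'$ leaves $o$ uncovered.

\begin{lemma}\label{lem:link}
Given a link between $i$ and $j$, and a packing $Y$ with $h$ defects that include both $i$ and $j$, we can efficiently find an improvement.
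\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:move} repeatedly. If $e'$ is ever an existing defect, we have an improvement and stop. So we may assume that each step replaces $e$ by a new defect. It then keeps all other defects, and the closures of all other odd sets.

Move $X'$ towards $Y$ as long as it has a defect, other than $o$, that is not a defect of $Y$. The result $V$ leaves $o$ uncovered, and its other $h-1$ defects are defects of $Y$. Hence $i$ or $j$ is a defect of $V$. Moving $o$ from $j$ to $i$ in $X$ gives a link with the roles of $i$ and $j$ exchanged, so we may assume that $i$ is a defect of $V$.

Now move $X$ towards $V$ as long as it has a defect that is not a defect of $V$. Agent $i$ is never chosen as $e$, so its set stays odd and keeps its closure. The result has the same defects as $V$. In particular, $o$ is uncovered and lies outside the closure of the odd set of $i$. Giving $o$ to $i$ removes two defects.
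\end{proof}

\subsection{The Search}
\begin{lemma}\label{lem:search}
In polynomial time we can find an improvement, find a link, or conclude that no improvement exists.
\end{lemma}
\begin{proof}
We grow disjoint sets of items $Z$ and $W$, and a set of agents $R$. For each $e\in Z\cup R$ we store a packing $X^e$ with $h$ defects, one of which is $e$. For $i\in R$, let $U_i=X^i_i$, a set of odd size. Initially $W=R=\emptyset$, the set $Z$ consists of the items not covered by $S$, and $X^e=S$ for $e\in Z$. We maintain two invariants.
\begin{enumerate}[({I}1)]
\item For every stored packing $X$ and every $j\notin R$, we have $X_j\setminus Z=S_j\setminus Z$ and $\cl_j(X_j\cap Z)=\cl_j(S_j\cap Z)$. In particular, $|X_j|=|S_j|$ is even.
\item We have $W\subseteq\bigcup_{i\in R}S_i$. For every $i\in R$, we have $U_i\subseteq Z$, $S_i\subseteq Z\cup W$, and
\[
|S_i\cap Z|=|U_i|-1+|S_i\cap W|.
\]
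\end{enumerate}
To \emph{reach} an agent $j$ with a packing $X$ in which $|X_j|$ is odd means the following. Add $j$ to $R$, set $X^j=X$, and add the items of $X_j$ to $Z$. For each item $o$ that is new in $Z$, let $X^o$ be $X$ with $o$ removed. We apply the following rules as long as possible, always modifying copies of stored packings.

\smallskip\noindent\textbf{Rule 1.} Suppose that $j\notin R$ and $o\in Z\setminus\cl_j(S_j\cap Z)$. Let $X=X^o$. If $X_j+o$ is independent, give $o$ to $j$ and reach $j$. Otherwise let $C$ be the circuit in $X_j+o$. By (I1), $C\not\subseteq Z$. Add every $o'\in C\setminus Z$ to $Z$, and let $X^{o'}$ be $X$ with $o'$ replaced by $o$.

\smallskip\noindent\textbf{Rule 2.} Suppose that $i\in R$ and $w\notin Z\cup W\cup\cl_i(U_i)$. Since $w\notin Z$, it lies in some $S_j$. By (I2), $j\notin R$, and by (I1), $w\in X^i_j$. Move $w$ from $j$ to $i$ in $X^i$, add $w$ to $W$, and reach $j$ with the resulting packing.

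\smallskip
We check the invariants. In both rules, the items newly added to $Z\cup W$ belong to $S_j\setminus Z$, so $Z$ and $W$ stay disjoint. Each new packing differs from a stored one only at $j$ and at agents of $R$. So only the conditions on $j$ need attention.
\begin{itemize}
\item If Rule 1 reaches $j$, then afterwards $S_j\subseteq Z$ and $|U_j|=|S_j|+1$. This gives (I2).
\item After Rule 2, we have $S_j-w\subseteq Z$, $S_j\cap W=\{w\}$ and $|U_j|=|S_j|-1$. This gives (I2).
\item In the circuit case, $S_j\cap Z$ and the sets $X_j\cap Z$ of all old packings gain the same items. Each new packing arises by an exchange within a circuit that now lies in $Z$. This preserves (I1).
\end{itemize}
Every application enlarges $Z$ or $R$, so the process ends after at most $m+n$ applications.

\smallskip\noindent\textbf{Case 1:} There are $i\in R$ and $o\in Z\setminus\cl_i(U_i)$. If $o$ is uncovered in $X^i$, or lies in an odd set of $X^i$, then giving it to $i$ yields an improvement. Otherwise $o$ lies in an even set $X^i_j$, and $o,X^i,X^o$ form a link.

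\smallskip\noindent\textbf{Case 2:} $Z\subseteq\cl_i(U_i)$ for all $i\in R$. Then $U_i$ is a basis of $Z$ in $M_i$. Since Rule 2 does not apply, all items outside $\cl_i(Z)$ lie in $W$. Let $Y$ be any even packing. For $i\in R$ we claim that
\[
|Y_i\cap Z|\le|U_i|-1+|Y_i\cap W|.
\]
Indeed, if $|Y_i\cap Z|=|U_i|$, then $Y_i\cap Z$ is a basis of $Z$ of odd size. So $Y_i$ has a further item, which lies outside $\cl_i(Z)$ and hence in $W$.

For $j\notin R$, the set $S_j\cap Z$ spans $Z$ because Rule 1 does not apply. Thus $|Y_j\cap Z|\le|S_j\cap Z|$. Summing and using (I2),
\[
\sum_{i\in N}|Y_i\cap Z|\le\sum_{j\notin R}|S_j\cap Z|+\sum_{i\in R}(|U_i|-1)+|W|=\sum_{i\in N}|S_i\cap Z|=|Z|-h.
\]
So $Y$ leaves at least $h$ items uncovered, and no improvement exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Run Lemma~\ref{lem:search}. If it returns a link between $i$ and $j$, replace $M_i$ and $M_j$ by their union, replace $S_i$ and $S_j$ by $S_i\cup S_j$, and recursively look for an improvement in this instance with $n-1$ agents.

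Every even packing of the original instance gives an even packing of the merged one that covers the same items. So if the merged instance has no improvement, neither does the original. Otherwise we obtain an even packing of the merged instance with at most $h-2$ defects. Split the merged set into a set independent in $M_i$ and a set independent in $M_j$. Either the result is an improvement, or it has exactly $h$ defects including $i$ and $j$. In the latter case Lemma~\ref{lem:link} yields an improvement.

The recursion is a single chain of depth less than $n$. Every matroid in it is a union of some of the original matroids, so independence testing and splitting take polynomial time with the original oracles. Starting from the empty packing, at most $m/2$ improvements give an optimal one.
\end{proof}

\section{Computing Leximin Allocations}
It remains to solve the parity problem. We do so in two ways.

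\begin{lemma}\label{lem:par1}
If $-B$ is the set of size vectors of packings of total size $s$ for matroids $M_i$ given by oracles, then the parity problem for $B$ is solvable in polynomial time.
\end{lemma}
\begin{proof}
We need a packing of total size $s$ with $|S_i|\le-\ell_i$ and with the fewest sets satisfying $|S_i|\not\equiv\theta\pmod2$. For each $f=0,\dots,n$, build the following instance. Add $f$ new elements, called \emph{fixers}. Agent $i$ gets the direct sum of three matroids: $M_i$ truncated to rank at most $-\ell_i$, the uniform matroid of rank one on the fixers, and, if $\theta$ is odd, a private coloop. Add $m-s$ new agents, each with the direct sum of the uniform matroid of rank one on $O$ and a private coloop. All unmentioned elements are loops.

In an even packing that covers everything, each new agent holds its private element and exactly one item of $O$. An original agent holds a fixer exactly when its number of items from $O$ has the wrong parity. So such a packing exists if and only if there is a solution with exactly $f$ wrong parities. Apply Theorem~\ref{thm:even} and take the least feasible $f$.
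\end{proof}

\begin{lemma}\label{lem:par2}
If $B$ is given by a presentation with matroid $\cN$, then the parity problem for $B$ reduces to $n+1$ matroid matching problems, each in the direct sum of $\cN$ and a free matroid.
\end{lemma}
\begin{proof}
We use a gadget in the style of Tutte's reduction from factors to matchings. Fix $f\in\{0,\dots,n\}$. The graph contains the elements of $\cN$ and the following new vertices, which form the free matroid.
\begin{itemize}
\item For each class $T_h$, there are $b_h$ vertices joined to all of $T_h$.
\item For each $i$, there are $|E_i|$ vertices joined to all of $E_i$. Of these, $(\ell_i-z_i)^+$ have no other neighbours, and the rest form a clique $K_i$. If $z_i+|E_i|\not\equiv\theta\pmod2$, add to $K_i$ one more vertex, which is not joined to $E_i$.
\item There are $f$ fixers, joined to all vertices of all the cliques $K_i$.
\end{itemize}
A matching whose vertex set is a basis covers all new vertices and a basis $W$ of $\cN$. Hence $|W\cap T_h|=b_h$, and the vector $x_i=z_i+|W\cap E_i|$ lies in $B$ and satisfies $x\ge\ell$. The number of vertices of $K_i$ not matched into $E_i$ has the parity of $\theta-x_i$. So each coordinate of the wrong parity uses a fixer, and there are at most $f$ such coordinates.

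Conversely, let $x\in B$ satisfy $x\ge\ell$ and have exactly $f$ wrong parities. Match a witnessing basis $W$ to new vertices, starting with those that have no other neighbours. Match one fixer into each clique with an odd number of vertices left, and pair the remaining vertices within their cliques. Thus the least feasible $f$ solves the parity problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list} and of the upper bounds in Theorem~\ref{thm:main}]
Scale the valuations so that $A$ lies in one of the sets of Proposition~\ref{prop:profiles}. The algorithm has three phases.
\begin{enumerate}
\item Construct the sets $\pm\cU(B,c,D)$ of Proposition~\ref{prop:profiles}.
\item Find a Lorenz dominating member of each by Theorem~\ref{thm:balance}. This also works for the negated sets, since their members have equal sums.
\item Turn each of these vectors into an allocation by Proposition~\ref{prop:profiles}(b).
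\end{enumerate}
By Proposition~\ref{prop:profiles}(a), every allocation is Lorenz dominated by one on the resulting list. The best member of the list in the leximin order is therefore leximin. Only the parity problems in the second phase remain.

The set $\{-1,0,c\}$ scales to $\{-2,0,2c\}$, which needs no parity problem. For $\{2,c\}$ we have $B=-\cP_s^c$. For $\{-2,-1\}$ we are in Case 3 of Proposition~\ref{prop:profiles} with $\rho^1=\rho^0=0$, so $B=-\cP_s^{-1}$. In both cases Lemma~\ref{lem:par1} applies. This covers type I.

For type II, Lemma~\ref{lem:par2} reduces the problem to matroid matching. If the valuations are represented, then the presentations are linear and Lov\'asz's algorithm solves these instances in polynomial time.
\end{proof}

\section{Properties and Consequences}
\subsection{Lorenz Dominance and Nash Welfare}
The existence statement of Theorem~\ref{thm:balance} needs no representation, and Proposition~\ref{prop:profiles} gives a single set for $\{-2,0,c\}$. This extends the Lorenz dominance result of \cite{CVZ} to odd $c$.

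\begin{corollary}
Under $\{-2,0,c\}\ONSUB$ valuations with $c\ge1$, every leximin allocation Lorenz dominates all allocations. In particular, it maximizes utilitarian welfare.
\end{corollary}

If $u$ Lorenz dominates $u'$, then $\sum_i\phi(u_i)\ge\sum_i\phi(u'_i)$ for every concave nondecreasing $\phi$ \cite{MOA}. So the list of Theorem~\ref{thm:list} contains an optimum for every such objective. Submodular valuations with two marginal values are order-neutral \cite{CVZ}, and we obtain the following.

\begin{corollary}
Under $\{2,c\}\SUB$ valuations with $c\ge3$, allocations maximizing Nash welfare, egalitarian welfare, or $p$-mean welfare for $p\le1$ all occur on one list of at most $m+1$ allocations, computable in polynomial time with value oracles.
\end{corollary}

\subsection{Dropping Order-Neutrality}
Suppose that $A$ has type I and is not a multiple of $\{-1,0,1\}$. Then the sum of two elements of $A$ determines the unordered pair. Swapping two consecutive items in an insertion order thus preserves the multiset of marginal values, and every $A\SUB$ valuation is order-neutral, as observed in \cite{FVZ}. Maximizing the minimum utility is NP-hard for $\{-1,0,1\}\SUB$ valuations \cite{FVZ}. With Theorem~\ref{thm:main}, this classifies general submodular valuations too.

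\begin{corollary}
Assume $\mathrm P\neq\mathrm{NP}$. Leximin allocations under $A\SUB$ valuations are computable in polynomial time with value oracles if and only if $A$ has type I and is not a multiple of $\{-1,0,1\}$.
\end{corollary}

\section{Lower Bounds}
All our reductions use a target $\tau$ for which no allocation has total utility above $n\tau$. The minimum utility then reaches $\tau$ only if every agent gets exactly $\tau$ and the bound on the total is tight. A leximin allocation reveals whether this is possible. We call the auxiliary items \emph{tokens}.

\subsection{Sets of Type II}
Up to scaling, a set of type II contains $\{-2,c\}$ with $c$ odd and positive, or equals $\{-2,-1,0\}$. Indeed, it must contain $-2$, and the remaining candidates $\{-2\}$, $\{-2,0\}$, $\{-2,-1\}$ and the subsets of $\{-2,0,c\}$ with $c$ even have type I.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(b)]
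Take a matroid of rank $2\nu$ on a set $V$ consisting of $r$ disjoint pairs. We must decide whether some basis is a union of pairs. We create an agent $0$ and one additive agent per pair, so $n=r+1$. The items include $V$. Tokens are worth $-2$ to everyone, and all other unspecified values are $-2$. Each valuation below has at most two marginal values, so it is order-neutral.

\smallskip\noindent\textbf{Case 1:} $\{-2,c\}$ with $c$ odd and positive (compare \cite{VNER}). Each pair agent values its own pair and $2\nu$ private items at $c$. Put $v_0(S)=(c+2)\rk(S\cap V)-2|S|$, and add $c(r-\nu)$ tokens. The total utility is at most $c(2r+2\nu r)-2c(r-\nu)=n\tau$, where $\tau=2c\nu$.

Suppose that everyone gets $\tau$. Then every item other than a token contributes $c$. So, apart from tokens, agent $0$ holds an independent subset of $V$, which must be a basis to reach $\tau$. A pair agent with $k$ elements of its pair and $d$ tokens has $ck=2d$, so $k$ is even. The basis is therefore a union of pairs. Conversely, give such a basis to agent $0$, the private items to their owners, and each remaining pair to its agent together with $c$ tokens.

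\smallskip\noindent\textbf{Case 2:} $\{-2,-1,0\}$. Each pair agent values its own pair at $-1$. Put $v_0(S)=2\rk(S\cap V)-2|S|$, and add $\nu+1$ tokens. If agent $0$ holds $S\subseteq V$, the items of $V$ contribute at most $2\rk(S)-|S|-2r\le2\nu-2r$. So the total is at most $n\tau$, where $\tau=-2$. Equality forces $S$ to be a basis and the other elements of $V$ to go to their own pair agents.

A pair agent with utility $-2$ then holds an even number of elements, so $S$ is a union of pairs. Conversely, give such a basis to agent $0$, each remaining pair to its agent, and one token each to agent $0$ and the $\nu$ agents without a pair.

\smallskip
In both cases a value query costs at most one rank computation. So matroid matching reduces to our problem, and its query lower bound carries over.
\end{proof}

\subsection{Sets of Type III}
Let $a=\min A$, and call the elements of $A\setminus\{a,0\}$ \emph{upper values}.

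\begin{lemma}\label{lem:cases}
If $A$ has type III, then either
\begin{enumerate}[(i)]
\item there are an upper value $b$ and a nonzero $w\in A$ with $2b/w\notin\Z$, or
\item there are upper values $b$ and $w$ with $|w|=2|b|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that both fail. Upper values with $|b|<|w|$ would have $2b/w\in\Z$ and thus $|w|=2|b|$. So all upper values have the same absolute value $s$. If there are none, or if $a=0$, then $A$ lies in a multiple of $\{-1,0,1\}$. Otherwise scale so that $|a|=2$, which makes $s$ an integer. If $a=2$, then $A=\{2,s\}$. If $a=-2$, then $-s$ can be an upper value only when $s=1$. So $A$ lies in $\{-2,0,s\}$ or in $\{-2,-1,0,1\}$. In no case does $A$ have type III.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We follow the reductions of \cite{LST,CVZ} from $p$-dimensional matching, which is NP-complete for every $p\ge3$. The input has $p$ classes of $\nu$ vertices and $n$ edges, and we may assume that every vertex lies in an edge. Each edge becomes an additive agent. Unspecified values are $a$.

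\smallskip\noindent\textbf{Case (i).} Write $|w/b|=p/q$ in lowest terms, so that $p\ge3$. Each vertex is an item, worth $b$ to the edges containing it. Tokens are worth $w$ to everyone. If $bw>0$, add $q(n-\nu)$ tokens and put $\tau=pb=qw$. If $bw<0$, add $q\nu$ tokens and put $\tau=0$. In either case the maximum total utility is $n\tau$.

Given a perfect matching, give each of its edges its vertices. Give $q$ tokens to each edge outside the matching if $bw>0$, and to each edge in it if $bw<0$. Then everyone gets $\tau$. Conversely, suppose that everyone gets $\tau$. Since $b>a$, each vertex goes to an edge containing it. An edge with $k$ vertices and $d$ tokens has $kb+dw=\tau$, which forces $p\mid k$. So $k\in\{0,p\}$, and the edges with $k=p$ form a perfect matching.

\smallskip\noindent\textbf{Case (ii).} Take $p=3$. Each vertex of the second and third classes is an item, worth $b$ to the edges containing it. For each vertex $x$ of the first class, lying in $n_x$ edges, add tokens worth $w$ to these edges. If $w=2b$, add $n_x-1$ such tokens and put $\tau=w$. If $w=-2b$, add one and put $\tau=0$. The maximum total utility is again $n\tau$. Since $b,w>a$, attaining it requires that no item goes to an agent who values it at $a$.

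Subject to this, an edge gets $\tau$ exactly in the following situations. If $w=2b$, it holds either just its two vertex items or just one token. If $w=-2b$, it holds either its two vertex items and a token, or nothing. So everyone can get $\tau$ exactly when we can choose one edge through each $x$ such that the chosen edges partition the vertex items. This is a perfect matching.
\end{proof}

\section{Conclusions and Future Work}
We have classified the leximin problem for all finite sets of marginal values, under additive, order-neutral submodular and general submodular valuations. Beyond the value sets of \cite{CVZ,CVZbi}, the only additional obstacle in the tractable cases is parity. It can always be overcome when all values are positive or all are negative, and otherwise it is exactly as hard as matroid matching.

We have not tried to optimize running times. Our proofs also use that all agents share one value set and have equal entitlements. It would be interesting to know how the classification changes when either assumption is dropped.

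\end{document}
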